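\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thms}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\Real}{\mathbb R}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a_\eps}
\newcommand{\fh}{\mathfrak h_\eps}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Singularly scaled non-local perturbations]
{Schr\"odinger operators with singularly scaled non-local perturbations and point interactions}
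\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34L40; Secondary 47A55, 81Q10}
\keywords{1d Schr\"odinger operator, point interaction, non-local potential, finite rank perturbation, half-bound state, norm resolvent convergence}

\begin{abstract}
We study one-dimensional Schr\"odinger operators with $\delta'$-scaled and $\delta$-scaled perturbations given by Hermitian kernels of arbitrary rank and support. Under a moment condition, the operators converge to a point interaction in the strong resolvent sense. The convergence holds in norm if and only if a finite-dimensional space of trapped zero-energy states is trivial. For finite rank the condition asks for a moment of order $3/2$, and this order cannot be lowered. If there are no trapped states, the first moment suffices, and we find the leading term of the error with an optimal remainder. These results extend, sharpen and, in two degenerate cases, correct a theorem of Golovaty on compactly supported rank-two perturbations.
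\end{abstract}
\maketitle

\section{Introduction}

Point interactions provide explicitly solvable models of quantum systems with forces of very short range \cite{AGHH,AK}. To justify such a model one has to obtain it as a limit of Hamiltonians with shrinking perturbations. For a $\delta$-like potential the limit depends only on the integral of the profile. For the more singular expressions
\[
-\frac{d^2}{dx^2}+\alpha\delta'+\beta\delta,\qquad
-\frac{d^2}{dx^2}+\alpha\big(\la\delta',\cdot\,\ra\delta+\la\delta,\cdot\,\ra\delta'\big)+\beta\delta
\]
it depends on the zero-energy solutions associated with the regularization.

Local regularizations of compact support were treated in \cite{GH10,G12}. Golovaty and Hryniv \cite{GH13} proved norm resolvent convergence for the potentials $\eps^{-2}\Phi(x/\eps)$ with $\Phi$ in the Faddeev--Marchenko class, that is, with a finite first moment. Non-local regularizations of rank one were studied by \v Seba \cite{Seba} and by Exner and Manko \cite{EM}. Golovaty \cite{G18a,G18} considered the operators
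\begin{equation}\label{RankTwo}
-\frac{d^2}{dx^2}+V+\eps^{-3}\big(\la g^\eps,\cdot\,\ra f^\eps+\la f^\eps,\cdot\,\ra g^\eps\big)+\eps^{-1}q^\eps,
\qquad f^\eps(x)=f(x/\eps),
\end{equation}
with compactly supported $f$, $g$, $q$; see \cite{G19} for a magnetic version. The main theorem of \cite{G18} states that this family always converges in the norm resolvent sense, at the rate $\eps^{1/2}$, to a point interaction of one of six types.

In this paper we allow perturbations of any rank and determine how fast they must decay. A single boundary condition describes all the limits. We give a necessary and sufficient condition for norm resolvent convergence, the asymptotics of the resolvent when the condition fails, and the leading term of the error when it holds. The condition can fail even for \eqref{RankTwo}, so the theorem of \cite{G18} needs a correction. We also show that the convergence theorem of \cite{GH13} does not carry over to all non-local kernels with a finite first moment. The critical moment is $3/2$.

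Related effects are known in other settings. Jensen and Nenciu \cite{JN} studied threshold resolvent expansions on the half-line for non-local potentials, which may have zero eigenvalues. For graphs with shrinking edges, states living on the small edges are excluded by the non-resonance conditions of \cite{BLS,Bor}, and their contribution is analysed in \cite{Cac,BBK}. A truncated first moment, similar to our remainder $\eta$ below, controls the scattering data of $\delta$-like potentials in \cite{CNS}. We borrow the two-term inner expansion from \cite{G18}. Our main additional tool is a uniform bound for the resolvent as a map from measures to bounded functions.

\section{Statement of the Problem and Main Results}

We write $\la\cdot,\cdot\ra$ for the scalar product in $L_2(\Real)$, antilinear in the first argument, and $\|\cdot\|$ for the norm. The total variation of a measure $r$ is $\|r\|_1$, and $\la t\ra=1+|t|$. For $0<\eps<1$ we use the two scalings
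\[
p^\eps(x)=p(x/\eps),\qquad \wt w(t)=w(\eps t).
\]
Let $H_0=-d^2/dx^2+V$, where $V$ is real, measurable, locally bounded and bounded below. Its form domain is denoted by $\cQ$.

By a \emph{kernel} we mean a finite complex Borel measure $M$ on $\Real^2$ such that $M(A\times A')=\overline{M(A'\times A)}$. We set
\[
M[v,u]=\int\overline{v(t)}\,u(s)\,dM(t,s),
\]
and define the measure $Mu$ on $\Real$ by $\int\bar v\,d(Mu)=M[v,u]$. Ordinary potentials are kernels supported on the diagonal. Given two kernels $K$ and $L$, let $H_\eps$ be the self-adjoint operator of the form
\[
\fh[w,y]=\int_\Real(\bar w'y'+V\bar wy)\,dx+\eps^{-1}K[\wt w,\wt y]+L[\wt w,\wt y],\qquad w,y\in\cQ.
\]
This form is closed and semibounded, because $\|y\|_\infty^2\le\|y\|\,\|y'\|$. The family \eqref{RankTwo} is obtained when $K$ has the density $f(t)\bar g(s)+g(t)\bar f(s)$ and $L$ is the potential $q$.

Put $\rho(t,s)=\max\{\la t\ra,\la s\ra\}$ and $d\mu=\rho\,d|K|+d|L|$. Throughout the paper we assume that
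\begin{equation}\label{FM}
\mu(\Real^2)<\infty.
\end{equation}
For a local $K$ this is the Faddeev--Marchenko condition. We also set
\[
m_\eps=\min\{1,\eps\rho\},\qquad \eta=\eta(\eps)=\eps+\int m_\eps\,d\mu .
\]
By dominated convergence, $\eta\to0$ as $\eps\to0$.

Let $Bu=-u''+Ku$, and let $\cN$ be the space of \emph{half-bound states}, that is, of bounded continuous solutions of $Bu=0$. We show in Section~\ref{SecHBS} that $\dim\cN<\infty$ and that every $u\in\cN$ has limits $u_\pm=u(\pm\infty)$. We write $u_\circ(t)=u(t)-u_\pm$ for $\pm t>0$ and introduce
\[
\cE=\{\psi\in\cN\colon\psi_-=\psi_+=0\},\qquad
\cT=\{\psi\in\cE\colon L[v,\psi]=0\text{ for all }v\in\cN\}.
\]
The elements of $\cT$ are called \emph{trapped states}.

Consider the functions $y$ that agree on each half-line with some element of $\dom H_0$, and put $y_\pm=y(\pm0)$, $y'_\pm=y'(\pm0)$. The limit operator is $\cH y=-y''+Vy$, $x\ne0$, defined on those $y$ for which there is $u\in\cN$ with
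\begin{equation}\label{BC}
u_\pm=y_\pm,\qquad \bar v_+y'_+-\bar v_-y'_-=L[v,u]\quad\text{for all }v\in\cN.
\end{equation}
It is self-adjoint by Lemma~\ref{LemSA}. We fix $\zeta\in\Comp\setminus\Real$ and write
\[
R_\eps(\zeta)=(H_\eps-\zeta)^{-1},\qquad R(\zeta)=(\cH-\zeta)^{-1}.
\]
Remainders in operator identities are understood in the operator norm, as $\eps\to0$.

Fix $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. If $\cT=\{0\}$, then $u$ in \eqref{BC} is determined by $y$. For $y=R(\zeta)h$ we then define the corrector
\[
C_\eps(\zeta)h=\chi\,u_\circ^\eps ,
\]
which is an operator of rank at most two.

\begin{thms}\label{Thm1}
If $\cT=\{0\}$, then $H_\eps\to\cH$ in the norm resolvent sense, and
\begin{gather}
R_\eps(\zeta)=R(\zeta)+C_\eps(\zeta)+C_\eps(\bar\zeta)^*+O(\eta),\label{Main1}\\
\|R_\eps(\zeta)-R(\zeta)\|=\|C_\eps(\zeta)\|+O(\eta).\label{Main2}
\end{gather}
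If in addition $\int\rho^\alpha d\mu<\infty$, then
\begin{equation}\label{Rates}
\|R_\eps(\zeta)-R(\zeta)\|=
\begin{cases}
o(\eps^\alpha)&\text{if }0<\alpha<1/2,\\
\gamma\,\eps^{1/2}+o(\eps^\alpha)&\text{if }1/2\le\alpha<1,\\
\gamma\,\eps^{1/2}+O(\eps)&\text{if }\alpha=1.
\end{cases}
\end{equation}
Here $\gamma$ is the norm of the operator $h\mapsto u_\circ$ in $L_2(\Real)$. It vanishes if and only if every $u\in\cN$ that satisfies $L[\psi,u]=0$ for all $\psi\in\cE$ is constant.
\end{thms}

To include trapped states we need more decay away from the diagonal:
\begin{equation}\label{Omega}
\int\Omega\,d\mu<\infty,\qquad\text{where }\
\Omega(t,s)=\max\Big\{\frac{\la t\ra}{\la s\ra},\frac{\la s\ra}{\la t\ra}\Big\}^{1/2}.
\end{equation}
Since $\Omega=1$ on the diagonal, this puts no new restriction on local potentials. For the family \eqref{RankTwo} it holds whenever $q\in L_1(\Real)$ and $\int\la t\ra^{3/2}(|f|+|g|)\,dt<\infty$.

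Under \eqref{Omega} we have $\cT\subset L_2(\Real)$, and for each $\psi\in\cT$ the problem
\begin{equation}\label{Phi}
B\phi=-L\psi,\qquad\phi'(\pm\infty)=0
\end{equation}
is solvable. The formula
\begin{equation}\label{Teps}
\la\psi_1,T_\eps\psi\ra=L[\psi_1,\phi]+\int_{|t|<1/\eps}V(\eps t)\,\bar\psi_1\psi\,dt,\qquad\psi_1,\psi\in\cT,
\end{equation}
defines uniformly bounded self-adjoint operators $T_\eps$ in $\cT$; see Lemma~\ref{LemTrap}. Let $J_\eps\colon\cT\to L_2(\Real)$ be the isometry $J_\eps\psi=\eps^{-1/2}\psi^\eps$.

\begin{thms}\label{Thm2}
If \eqref{Omega} holds, then
\begin{equation}\label{Main3}
R_\eps(\zeta)=R(\zeta)+J_\eps(T_\eps-\zeta)^{-1}J_\eps^*+o(1).
\end{equation}
For compactly supported $K$ and $L$ the remainder is $O(\eps^{1/2})$. In particular, under \eqref{Omega} the operators $H_\eps$ always converge to $\cH$ in the strong resolvent sense, and they converge in the norm resolvent sense if and only if $\cT=\{0\}$.
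\end{thms}

One would like to have the last two conclusions under \eqref{FM} alone. The next theorem shows that both fail as soon as \eqref{Omega} is weakened. It also shows that the remainder in Theorem~\ref{Thm1} is optimal.

\begin{thms}\label{Thm3}
Let $V=0$.
\begin{itemize}
\item[(i)] Let $W(t)\ge\la t\ra$ be any continuous weight with $W(t)=o(|t|^{3/2})$ at infinity. There is $b\in L_2(\Real)$ with $\int W|b|\,dt<\infty$ that has the following property. The norm resolvent limit points of $H_0-\eps^{-3}\la b^\eps,\cdot\,\ra b^\eps$ as $\eps\to0$ are exactly the self-adjoint operators $A\ge0$ for which $(A+1)^{-1}-(H_0+1)^{-1}$ is non-negative and of rank at most one.

There are also linearly independent $f,g\in L_2(\Real)$ with $\int W(|f|+|g|)\,dt<\infty$ for which the resolvents of \eqref{RankTwo}, with $q=0$, have no weak limit.
\item[(ii)] There are kernels $K$, $L$ of finite rank, with $\int\rho^\alpha d\mu<\infty$ for all $\alpha<1/2$, such that $\cT\ne\{0\}$ and yet $H_\eps\to\cH$ in the norm resolvent sense.
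\item[(iii)] If $K=0$ and $L$ is a non-zero integrable potential $q\ge0$ supported in $[0,\infty)$, then $C_\eps=0$ and $\|R_\eps(\zeta)-R(\zeta)\|\ge c\,\eta$ with $c>0$.
\end{itemize}
\end{thms}

Since $\Omega\le\rho^{1/2}$, parts (i) and (ii) show that $\Omega$ cannot be replaced in \eqref{Omega} by $\Omega^\beta$ with any $\beta<1$. When \eqref{Omega} fails and $\cT\neq\{0\}$, both convergence and divergence occur, and we give no criterion in that case.

The last theorem completes the realization results of \cite{G18}.

\begin{thms}\label{Thm4}
Every self-adjoint point interaction at the origin, connected or separated, is the norm resolvent limit of a family \eqref{RankTwo} with $f,g,q\in C_0^\infty(\Real)$, where $q$ is real and $f$, $g$ are linearly independent.
\end{thms}

We now discuss two special cases.

\smallskip
\paragraph{\textit{Local potentials.}}
If $K$ is a Faddeev--Marchenko potential, then a non-zero half-bound state has non-zero limits, so $\cE=\{0\}$. Theorem~\ref{Thm1} therefore contains the convergence theorem of \cite{GH13}. It adds a background potential, an integrable $\delta$-like term and the asymptotics of the error. No moment of order less than one would suffice in \eqref{FM}. Indeed, as observed in \cite{GH13}, the potential $(1+t^2)^{-1}$ produces the potential $x^{-2}$ in the limit.

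\smallskip
\paragraph{\textit{Compactly supported perturbations of rank two.}}
Here we use the notation and the labels of cases from the arXiv version of \cite{G18}. For \eqref{RankTwo} the space $\cN$ is trivial, or is spanned by one function $\sigma$, by $1$, or by $1$ and $\omega$. Writing out \eqref{BC} gives the conditions A1--A3 and B1--B3.\footnote{Here $\sigma$ must be a true half-bound state. The additive constant in the formula of \cite[Lemma~3.2]{G18} has to be changed. For real $f$, $g$ with unit integrals that formula gives $\la f+g,\sigma\ra=\sigma_+$, whereas $B\sigma=0$ forces $\la f+g,\sigma\ra=0$.}

Trapped states are present in the second alternative of A3, and in the second alternative of B3 when $\sigma_*=0$. In these cases the norm convergence asserted in \cite{G18} fails and has to be replaced by \eqref{Main3}; Remark~\ref{RemEx} gives an explicit example. In all other cases the error equals $\gamma\eps^{1/2}+O(\eps)$. In the generic case $\lambda\ne0$, and in the first alternative of A3, we have $\gamma=0$. There the rate $\eps^{1/2}$ of \cite{G18} improves to $\eps$.

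\section{Half-Bound States}\label{SecHBS}

Let $X$ be the Banach space of continuous functions whose second derivative is a finite measure, with the norm $|u(0)|+|u'(-\infty)|+\|u''\|_1$. Functions in $X$ are Lipschitz, so by \eqref{FM} the operator $B$ maps $X$ to finite measures. Pointwise bounds for derivatives are meant almost everywhere. For $u\in X$ and $\tau>0$,
\begin{equation}\label{Taylor}
u(\tau)=u(0)+u'(+\infty)\tau-\int_{t>0}\min\{\tau,t\}\,du''(t),
\end{equation}
and a similar formula holds for $\tau<0$.

A half-bound state satisfies $u''=Ku$, so it lies in $X$. Since it is bounded, $u'(\pm\infty)=0$. By \eqref{Taylor} the limits $u_\pm$ exist, and
\begin{gather}
u_\pm=u(0)-\int_{\pm t>0}|t|\,u(s)\,dK,\label{Limits}\\
|u_\circ(\tau)|+|\tau u'(\tau)|\le\int_{|t|>|\tau|}|t|\,|u(s)|\,d|K|\le\|u\|_\infty\,\mu\{\rho>|\tau|\}.\label{Tail}
\end{gather}

\begin{lem}\label{LemGrowth}
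Let $u\in X$, $u'(\pm\infty)=0$ and $\int\la t\ra^{1-\beta}d|Bu|<\infty$, where $\beta=0$ or $\beta=1/2$. Then $|u(t)|\le c\la t\ra^\beta$.
\end{lem}

\begin{proof}
By \eqref{Taylor} and the inequality $\min\{|\tau|,|t|\}\le|\tau|^\beta|t|^{1-\beta}$,
\[
|u(\tau)|\le c\la\tau\ra^\beta+\int\min\{|\tau|,|t|\}\,|u(s)|\,d|K|.
\]
For $\delta>0$ put $w_\delta(t)=\la t\ra^\beta+\delta\la t\ra$ and $M_\delta=\sup|u|/w_\delta<\infty$. We have $\min\{|\tau|,|t|\}\,w_\delta(s)\le\rho\,w_\delta(\tau)$. Splitting the integral at $\rho=N$ gives
\[
M_\delta\le c_N+M_\delta\,\mu\{\rho>N\},
\]
with $c_N$ independent of $\delta$. Choose $N$ with $\mu\{\rho>N\}\le1/2$ and let $\delta\to0$.
\end{proof}

\begin{lem}\label{LemFred}
The space $\cN$ is finite-dimensional. Given a finite measure $r$ and $n_\pm\in\Comp$, the problem $Bu=r$, $u'(\pm\infty)=n_\pm$ has a solution in $X$ if and only if
\begin{equation}\label{Solv}
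\int\bar v\,dr=\bar v_-n_--\bar v_+n_+\quad\text{for all }v\in\cN.
\end{equation}
\end{lem}

\begin{proof}
For $K=0$ the map $u\mapsto(Bu,u'(-\infty),u'(+\infty))$ has a one-dimensional null space and a closed range of codimension one. A bounded sequence in $X$ is dominated by $c\la t\ra$ and has a locally uniformly convergent subsequence. By \eqref{FM} and dominated convergence, $u\mapsto Ku$ is therefore compact from $X$ to finite measures. Hence the map is Fredholm of index zero for every $K$. Its null space is $\cN$, by Lemma~\ref{LemGrowth} with $\beta=0$.

Two integrations by parts show that \eqref{Solv} is necessary; note that $\bar v'u\to0$ at infinity by \eqref{Tail}. These are $\dim\cN$ independent conditions, so they describe the range.
\end{proof}

\begin{lem}\label{LemSA}
The operator $\cH$ is self-adjoint. The function $u$ in \eqref{BC} is determined by $y$ up to an element of $\cT$.
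\end{lem}

\begin{proof}
The second claim follows from the definition of $\cT$. To $(u,n_-,n_+)\in\cN\oplus\Comp^2$ assign the antilinear functional $v\mapsto L[v,u]-\bar v_+n_++\bar v_-n_-$ on $\cN$. The common null space of these functionals is $\cT$. Hence the triples giving the zero functional form a space of dimension $2+\dim\cT$. By the second claim, the data $(y_\pm,y_\pm')$ allowed by \eqref{BC} form a two-dimensional space. If $w,y\in\dom\cH$ correspond to $v,u\in\cN$, then
\[
(\bar w_+y'_+-\bar w_-y'_-)-(\bar w'_+y_+-\bar w'_-y_-)=L[v,u]-\overline{L[u,v]}=0.
\]
Since $V$ is in the limit point case at $\pm\infty$, this proves self-adjointness.
\end{proof}

\begin{lem}\label{LemTrap}
Assume \eqref{Omega} and let $\psi\in\cT$. Then $\psi\in L_2(\Real)$, problem \eqref{Phi} has a solution $\phi\in X$, and
\begin{equation}\label{Decay}
|\psi(t)|+|t\psi'(t)|=o(|t|^{-1/2}),\qquad|\phi(t)|+|t\phi'(t)|=o(|t|^{1/2})
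\end{equation}
as $|t|\to\infty$. The operators $T_\eps$ are well defined, self-adjoint and uniformly bounded.
\end{lem}

\begin{proof}
Put $w_\delta(t)=\la t\ra^{-1/2}+\delta$ and $M_\delta=\sup|\psi|/w_\delta$. If $|t|>|\tau|$, then $w_\delta(s)\le\Omega(t,s)\,w_\delta(\tau)$. We apply the first inequality in \eqref{Tail} to $\psi=\psi_\circ$. The part of the integral over $\{\rho\le N\}$ is bounded and vanishes for $|\tau|\ge N$. Hence
\[
M_\delta\le c_N+M_\delta\int_{\rho>N}\Omega\,d\mu,
\]
and as before $|\psi(t)|\le c\la t\ra^{-1/2}$. Now \eqref{Omega} gives
\[
\int\la t\ra^{3/2}|\psi(s)|\,d|K|+\int\la t\ra^{1/2}d|L\psi|<\infty.
\]
With \eqref{Tail} this yields the first part of \eqref{Decay} and, by Minkowski's inequality, $\psi\in L_2(\Real)$.

Problem \eqref{Phi} is solvable by Lemma~\ref{LemFred}, and $|\phi(t)|\le c\la t\ra^{1/2}$ by Lemma~\ref{LemGrowth}. Thus $\phi''=K\phi+L\psi$ has a finite moment of order $1/2$. This gives the second part of \eqref{Decay} and $\phi'\in L_2(\Real)$.

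The integral $L[\psi_1,\phi]$ converges absolutely by \eqref{Omega}. It does not change if an element of $\cN$ is added to $\phi$, because $\psi_1\in\cT$. If $\phi_1$ solves \eqref{Phi} for $\psi_1$, then integration by parts gives
\[
L[\psi_1,\phi]=-\la\phi_1',\phi'\ra-K[\phi_1,\phi],
\]
which is a Hermitian form. The last term in \eqref{Teps} is Hermitian, with norm at most $\sup_{[-1,1]}|V|$.
\end{proof}

\section{Auxiliary Statements}

We write $\fa[w,y]=\fh[w,y]-\zeta\la w,y\ra$ and
\[
Sp=(V-\zeta)\chi p-2\chi'p'-\chi''p,\qquad d_\eps(t,s)=\chi(\eps s)-\chi(\eps t).
\]
The function $d_\eps$ vanishes outside the set $\{\eps\rho>1\}$, and $\mu\{\eps\rho>1\}\le\eta$. For $p\in X$ and $w\in\cQ$, the Leibniz rule gives
\begin{equation}\label{Id1}
\begin{aligned}
\fa[w,\chi p^\eps]={}&\la w,Sp^\eps\ra+\eps^{-1}\int\overline{\wt w}\,\wt\chi\,d(Bp)\\
&+\eps^{-1}\int\overline{w(\eps t)}\,d_\eps\,p(s)\,dK+L[\wt w,\wt\chi p].
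\end{aligned}
\end{equation}
Suppose that $p=p_0+\eps p_1$, where $p_0\in\cN$ and $Bp_1=-Lp_0$. Then \eqref{Id1} becomes
\begin{equation}\label{Id2}
\begin{aligned}
\fa[w,\chi p^\eps]={}&\la w,Sp^\eps\ra+\int\overline{w(\eps t)}\,d_\eps\,\big(\eps^{-1}p(s)\,dK+p_0(s)\,dL\big)\\
&+\eps L[\wt w,\wt\chi p_1].
\end{aligned}
\end{equation}

Both main theorems rest on the following estimate.

\begin{prop}\label{PropKey}
Let $\cT=\{0\}$. Suppose that $y\in\cQ$, $h\in L_2(\Real)$ and a finite measure $r$ satisfy
\begin{equation}\label{Weak}
\fa[w,y]=\la w,h\ra+\int\bar w\,dr\quad\text{for all }w\in\cQ.
\end{equation}
Then $\|y\|+\|y\|_\infty\le c\,(\|h\|+\|r\|_1)$ for $\eps<\eps_0$, where $c$ and $\eps_0>0$ depend only on $K$, $L$, $V$ and $\zeta$.
\end{prop}

\begin{proof}
Taking $w=y$ gives $|\Im\zeta|\,\|y\|^2\le\|y\|\,\|h\|+\|y\|_\infty\|r\|_1$. It is therefore enough to prove that
\[
\|y\|_\infty\le c\,(\|y\|+\|h\|+\|r\|_1).
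\]
If this fails, then along a sequence $\eps\to0$ there are solutions of \eqref{Weak} with
\[
\|y\|_\infty=1,\qquad\|y\|+\|h\|+\|r\|_1\to0.
\]
We omit the index of the sequence. By \eqref{Weak}, the measure $B\wt y$ has variation $O(\eps)$ on every bounded interval. So the functions $\wt y$ are locally uniformly Lipschitz, and a subsequence converges locally uniformly to some $u$ with $|u|\le1$. Dominated convergence shows that $u\in\cN$. We shall prove that $u$ is a non-zero trapped state, which is a contradiction.

\emph{Step 1: $u\ne0$.} Choose a constant $a$ with $V+a\ge1$. Let $G(x,x')$ be the Green function of $-d^2/dx^2+V+a$ with the Dirichlet condition at the origin. Let $E$ be the $L_2$-solution of the homogeneous equation on $\Real\setminus\{0\}$ with $E(\pm0)=1$. Comparison with the case $V+a=1$ gives
\[
0<E\le1,\qquad0\le G(x,x')\le\min\{|x'|,e^{-|x-x'|}\}.
\]
Inserting $w=G(x,\cdot)$ in \eqref{Weak}, we obtain, uniformly in $x$,
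\begin{equation}\label{LS}
y(x)=y(0)E(x)-\int G(x,\eps t)\,\wt y(s)\,\big(\eps^{-1}dK+dL\big)+o(1).
\end{equation}
Hence $1\le|\wt y(0)|+\int|\wt y(s)|\,d\mu+o(1)$. Passing to the limit, we see that $u\ne0$.

\emph{Step 2: $u\in\cE$.} Fix $x>0$. Then $G(x,x')=0$ for $x'\le0$, and $G(x,x')/x'\to E(x)$ as $x'\to+0$. By \eqref{LS}, dominated convergence and \eqref{Limits}, we have $y(x)\to E(x)u_+$. Since $\|y\|\to0$, Fatou's lemma gives $u_+=0$. In the same way $u_-=0$.

\emph{Step 3: $u\in\cT$.} Let $v\in\cN$. By \eqref{Weak}, $\fa[\chi v^\eps,y]\to0$. The complex conjugate of this number is given by \eqref{Id1} with $w=y$, $p=v$ and $\bar\zeta$ in place of $\zeta$. There the first term tends to zero, because $Sv^\eps$ is bounded in $L_2(\Real)$ by \eqref{Tail}. The second term vanishes, the third is $O(\eta)$, and the fourth tends to $L[u,v]$. Thus $L[v,u]=0$.
\end{proof}

\section{Proof of Theorem~\ref{Thm1}}

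\subsection{Uniform approximation}
Let $\|h\|=1$ and $y=R(\zeta)h$, and let $u$ be the half-bound state in \eqref{BC}. By Lemma~\ref{LemFred}, the second condition in \eqref{BC} is exactly the solvability condition for
\[
Bu_1=-Lu,\qquad u_1'(\pm\infty)=y_\pm'.
\]
We choose $u_1\in X$ to depend linearly on the boundary data of $y$. Then $\|u\|_\infty+\|u_1\|_X\le c$. Here and below the constants do not depend on $h$ or $\eps$.

Put $\ell(x)=y_\pm+y_\pm'x$ for $\pm x>0$, and $y_0=y-\chi\ell$. Then $y_0\in\dom H_0$, $y_0(0)=y_0'(0)=0$ and $(H_0-\zeta)y_0=h-S\ell$. Consequently $\|y_0\|_\infty+\|y_0''\|_{L_2(-2,2)}\le c$, and $|y_0(x)|\le c\min\{1,|x|\}^{3/2}$. This implies
\begin{equation}\label{Y0}
|y_0(\eps s)|\le c\,m_\eps,\qquad \eps^{-1}|y_0(\eps s)|\,d|K|\le c\,m_\eps^{1/2}d\mu.
\end{equation}
With $p=u+\eps u_1$, we approximate $R_\eps(\zeta)h$ by
\[
Y=y_0+\chi p^\eps=y+\chi\,(p^\eps-\ell)\in\cQ.
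\]

\subsection{Estimates of the remainder}
By \eqref{Tail} and Minkowski's inequality,
\begin{equation}\label{Layer}
\|u_\circ^\eps\|_{L_1(-2,2)}\le c\,\eta,\qquad
\|u_\circ^\eps\|_{L_2(-2,2)}\le c\int m_\eps^{1/2}d\mu\le c\,\eta^{1/2}.
\end{equation}
The measure $u_1''=Ku_1+Lu$ satisfies $|u_1''|(A)\le c\,\mu(A\times\Real)$. Applying \eqref{Taylor} to $u_1$ and \eqref{Tail} to $u$, we find
\[
|p^\eps-\ell-u_\circ^\eps|\le c\,\eta\quad\text{for }|x|\le2,\qquad
|(p^\eps-\ell)'|\le c\,\eta\quad\text{for }1\le|x|\le2.
\]
Therefore
\begin{equation}\label{YC}
\|Y-y-C_\eps(\zeta)h\|\le c\,\eta,\qquad\|S(p^\eps-\ell)\|_{L_1(\Real)}\le c\,\eta.
\end{equation}

From \eqref{Id2} and the equation for $y_0$,
\begin{multline*}
\fa[w,Y]-\la w,h\ra=\eps^{-1}K[\wt w,\wt y_0]+\la w,S(p^\eps-\ell)\ra+L[\wt w,\wt y_0+\eps\wt\chi u_1]\\
+\int\overline{w(\eps t)}\,d_\eps\big(\eps^{-1}p(s)\,dK+u(s)\,dL\big).
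\end{multline*}
We have $|\wt y_0(s)+\eps\wt\chi(s) u_1(s)|\le c\,m_\eps$. On the set $\{\eps\rho>1\}$ we also have $\eps^{-1}|p(s)|\le c\rho$. Hence
\begin{equation}\label{Resid}
\fa[w,Y]-\la w,h\ra=\eps^{-1}K[\wt w,\wt y_0]+\int\bar w\,dr,\qquad\|r\|_1\le c\,\eta.
\end{equation}
By \eqref{Y0}, the first term on the right is the integral of $\bar w$ against a measure of variation at most $c\,\eta^{1/2}$. Proposition~\ref{PropKey} gives $\|Y-R_\eps(\zeta)h\|_\infty\le c\,\eta^{1/2}$. By the definition of $Y$, it follows that
\begin{equation}\label{Sup}
\big|(R_\eps(\zeta)h)(\eps t)-u(t)\big|\le c\,\big(\eta^{1/2}+\min\{1,\eps\la t\ra\}\big).
\end{equation}

\subsection{The adjoint corrector}
Let $\|k\|=1$ and $w=R_\eps(\bar\zeta)k$, and let $v$ be the half-bound state associated with $R(\bar\zeta)k$. For this $w$, identity \eqref{Resid} reads
\[
\la k,Y-R_\eps(\zeta)h\ra=\eps^{-1}K[\wt w,\wt y_0]+O(\eta).
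\]
By \eqref{Y0}, and by \eqref{Sup} applied to $w$, replacing $\wt w$ with $v$ changes the right-hand side by at most
\[
c\int(\eta^{1/2}+m_\eps)\,m_\eps^{1/2}\,d\mu\le c\,\eta.
\]
Replacing $y_0$ with $z=\chi y_0$ changes it by at most $c\,\mu\{\eps\rho>1\}\le c\,\eta$. Since $Kv=v''$,
\[
\eps^{-1}K[v,\wt z]=\eps^{-1}\int\wt z\,d\bar v''=\int\overline{v^\eps}\,z''\,dx=\int\overline{v_\circ^\eps}\,z''\,dx .
\]
The last equality holds because $z''$ has zero integral over each half-line. The function $z''+\chi h$ is uniformly bounded and supported in $[-2,2]$. By \eqref{Layer}, the last integral is therefore $-\la C_\eps(\bar\zeta)k,h\ra+O(\eta)$. We have shown that
\[
\|R_\eps(\zeta)h-Y-C_\eps(\bar\zeta)^*h\|\le c\,\eta.
\]
Together with \eqref{YC} this proves \eqref{Main1}. Norm resolvent convergence now follows from \eqref{Layer}.

\subsection{End of the proof}
Let $\Pi$ be the orthogonal projection onto the four-dimensional span of the $L_2$-solutions of $-y''+Vy=\zeta y$ and $-y''+Vy=\bar\zeta y$ on $\Real\setminus\{0\}$. If $\Pi h=0$, then $R(\zeta)h$ and $R(\bar\zeta)h$ have zero boundary data. Thus $C_\eps=C_\eps\Pi$ at both points $\zeta$ and $\bar\zeta$. The functions in the range of $\Pi$ are bounded on $[-2,2]$, so $\|\Pi C_\eps\|\le c\,\eta$ by \eqref{Layer}. Hence
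\[
R_\eps(\zeta)-R(\zeta)=(I-\Pi)C_\eps(\zeta)\Pi+\Pi\,C_\eps(\bar\zeta)^*(I-\Pi)+O(\eta).
\]
The norm of this off-diagonal operator is the larger of the norms of its two blocks. Moreover, $C_\eps(\bar\zeta)=C_\eps(\zeta)(\cH-\zeta)R(\bar\zeta)$, and $(\cH-\zeta)R(\bar\zeta)$ is unitary. This proves \eqref{Main2}.

Let $\int\rho^\alpha d\mu<\infty$. Then $\eta=O(\eps)$ if $\alpha=1$, and dominated convergence gives $\eta=o(\eps^\alpha)$ if $\alpha<1$. For $\alpha<1/2$, estimate \eqref{Layer} likewise gives $\|C_\eps(\zeta)\|=o(\eps^\alpha)$. For $\alpha\ge1/2$, estimate \eqref{Tail} and Minkowski's inequality show that $u_\circ\in L_2(\Real)$ and
\[
\big|\,\|\chi u_\circ^\eps\|-\eps^{1/2}\|u_\circ\|\,\big|\le c\int_{\eps\rho>1}(\eps\rho)^{1/2}d\mu=o(\eps^\alpha).
\]
This proves \eqref{Rates}. Finally, a function $u\in\cN$ occurs in \eqref{BC} for some $y$ if and only if $L[\,\cdot\,,u]$ vanishes on $\cE$. Since $u$ is continuous, $u_\circ=0$ if and only if $u$ is constant. This gives the criterion for $\gamma=0$. \qed

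\section{Proof of Theorem~\ref{Thm2}}

\subsection{Removing the trapped states}
By Theorem~\ref{Thm1} we may assume that $d=\dim\cT>0$. Choose points $t_1,\dots,t_d$ such that $Pu=(u(t_1),\dots,u(t_d))$ maps $\cT$ bijectively onto $\Comp^d$. Define a new kernel by
\[
L^\sharp[v,u]=L[v,u]+\la Pv,Pu\ra_{\Comp^d},
\]
and mark by $\sharp$ the objects associated with the pair $K$, $L^\sharp$.

If $u$ satisfies \eqref{BC} with $L^\sharp$, then testing with $v\in\cT$ gives $Pu=0$, so $u$ also satisfies \eqref{BC} with $L$. Conversely, from any $u$ in \eqref{BC} we can subtract a trapped state so as to get $Pu=0$. Hence $\cH^\sharp=\cH$. Taking $y=0$ shows that $\cT^\sharp=\{0\}$. Thus Proposition~\ref{PropKey} and Theorem~\ref{Thm1} apply to $H_\eps^\sharp$.

\subsection{Approximation of the trapped states}
For $\psi\in\cT$ choose a solution $\phi$ of \eqref{Phi} that depends linearly on $\psi$. After subtracting a trapped state we may assume $P\phi=0$. Set
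\[
p=\psi+\eps\phi,\qquad\Psi=\chi p^\eps.
\]
Then $P\wt\Psi=P\psi$ for small $\eps$. Let $\Psi_1$ correspond in the same way to $\psi_1\in\cT$.

\begin{prop}\label{PropQuasi}
There is a function $\delta=\delta(\eps)\to0$ such that, for $\|\psi\|=\|\psi_1\|=1$,
\begin{itemize}
\item[(a)] $\|\Psi-\psi^\eps\|\le\delta\eps^{1/2}$;
\item[(b)] $\fa[w,\Psi]=\int\bar w\,dr_\psi$ for all $w\in\cQ$, where $\|r_\psi\|_1\le\delta\eps^{1/2}$;
\item[(c)] $|\fa[\Psi_1,\Psi]-\eps\la\psi_1,(T_\eps-\zeta)\psi\ra|\le\delta\eps$.
\end{itemize}
If $K$ and $L$ have compact supports, then $\delta=O(\eps^{1/2})$.
\end{prop}

\begin{proof}
Since $\dim\cT<\infty$, it suffices to consider fixed $\psi$ and $\psi_1$. By \eqref{Decay} we have, uniformly on $[-2,2]$,
\begin{equation}\label{Sp}
\eps\phi^\eps=o(\eps^{1/2}),\qquad Sp^\eps=(V-\zeta)\mathbf 1_{[-1,1]}\psi^\eps+o(\eps^{1/2}).
\end{equation}
Since $\psi\in L_2(\Real)$, this gives (a). To prove (b) and (c) we estimate the three terms in \eqref{Id2}. Note that $|\Psi_1(\eps t)|\le c\la t\ra^{-1/2}$ and that $\wt\Psi_1\to\psi_1$ pointwise.

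For the first term, \eqref{Decay} and \eqref{Sp} give $\|Sp^\eps\|_{L_1(\Real)}=o(\eps^{1/2})$. By (a) and \eqref{Sp},
\[
\la\Psi_1,Sp^\eps\ra=\eps\int_{|t|<1/\eps}V(\eps t)\bar\psi_1\psi\,dt-\eps\zeta\la\psi_1,\psi\ra+o(\eps).
\]

In the second term, $\overline{w(\eps t)}$ is integrated over $\{\eps\rho>1\}$ against a measure dominated by $c\la s\ra^{-1/2}d\mu$. On this set
\[
\la s\ra^{-1/2}\le\Omega\rho^{-1/2}\le\eps^{1/2}\Omega,\qquad
\la t\ra^{-1/2}\la s\ra^{-1/2}=\Omega\rho^{-1}\le\eps\,\Omega.
\]
By \eqref{Omega}, $\int_{\eps\rho>1}\Omega\,d\mu\to0$. So this term contributes $o(\eps^{1/2})$ in (b) and $o(\eps)$ in (c).

The third term contributes $o(\eps^{1/2})$ in (b), by \eqref{Sp}. For $w=\Psi_1$ it equals $\eps L[\psi_1,\phi]+o(\eps)$, by dominated convergence with the majorant $c\,\Omega$.

If the kernels have compact supports, then $\psi$ has compact support and $\phi$ is constant near each of $\pm\infty$. The second term vanishes for small $\eps$. Every $o(\eps^{1/2})$ above becomes $O(\eps)$, and every $o(\eps)$ becomes $O(\eps^{3/2})$.
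\end{proof}

We take $\delta$ so large that the proposition holds for both $\zeta$ and $\bar\zeta$.

\subsection{End of the proof}
Let $\|h\|=1$ and $y=R_\eps(\zeta)h$. Let $\psi\in\cT$ be determined by $P\psi=P\wt y$, and put $M=\eps^{1/2}\|\psi\|$. The function $z=y-\Psi$ satisfies $P\wt z=0$, and therefore
\[
\fa^\sharp[w,z]=\fa[w,z]=\la w,h\ra-\int\bar w\,dr_\psi .
\]
By Proposition~\ref{PropKey} and (b),
\begin{equation}\label{Z}
\|z-R_\eps^\sharp(\zeta)h\|\le c\,\delta M,\qquad\|z\|_\infty\le c\,(1+\delta M).
\end{equation}
For $\psi_1\in\cT$ with $\|\psi_1\|=1$ we have
\[
\la\Psi_1,h\ra=\fa[\Psi_1,\Psi]+\fa[\Psi_1,z].
\]
By (b) for $\bar\zeta$, the last term is at most $\delta\eps^{1/2}\|z\|_\infty$ in modulus. Dividing by $\eps^{1/2}$ and using (a) and (c), we obtain
\[
\|(T_\eps-\zeta)\eps^{1/2}\psi-J_\eps^*h\|\le c\,\delta\,(1+M).
\]
As $T_\eps$ is self-adjoint, it follows that $M\le c$ for small $\eps$, and then that
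\[
\eps^{1/2}\psi=(T_\eps-\zeta)^{-1}J_\eps^*h+O(\delta).
\]
Since $\psi^\eps=J_\eps(\eps^{1/2}\psi)$, estimates (a) and \eqref{Z} give
\[
R_\eps(\zeta)=R_\eps^\sharp(\zeta)+J_\eps(T_\eps-\zeta)^{-1}J_\eps^*+O(\delta).
\]
Theorem~\ref{Thm1} for $H^\sharp_\eps$ now yields \eqref{Main3}, with the stated remainders.

For each $\psi\in\cT$ the functions $J_\eps\psi$ tend to zero weakly. Hence the second term in \eqref{Main3} tends to zero strongly. Its norm is at least $(\|T_\eps\|+|\zeta|)^{-1}$, which is bounded away from zero. So for $\cT\ne\{0\}$ the resolvents converge strongly but not in norm. \qed

\section{Proofs of Theorems~\ref{Thm3} and \ref{Thm4}}

\subsection{Theorem~\ref{Thm3}, part (i)}
Put $R_0=(H_0+1)^{-1}$ and $D=\frac d{dx}R_0^{1/2}$. The operator $D$ is injective and has dense range. It satisfies $DD^*=I-R_0$ and $\|D\phi\|\le\min\{\|\phi\|,\|\phi'\|\}$.

The set of operators $A$ described in (i) is closed under norm resolvent convergence. The inequality $\la\xi,\cdot\,\ra\xi\le DD^*$ holds exactly when $\xi=D\theta$ with $\|\theta\|\le1$. Hence this set is given by
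\begin{equation}\label{SetA}
(A+1)^{-1}=R_0+\la D\theta,\cdot\,\ra D\theta,\qquad\|\theta\|\le1.
\end{equation}
Unit vectors $\theta$ give a dense subset. Indeed, we can bring the norm of $\theta$ up to one by adding a function of norm at most $2$ whose Fourier transform is supported in $(-\kappa,\kappa)$. This changes $D\theta$ by at most $2\kappa$, and $\kappa>0$ is arbitrary.

We look for $b$ in the form $F'/\|F\|$ with $F\in W_2^1(\Real)$. Then
\[
H_\eps=H_0-\|F^\eps\|^{-2}\la(F^\eps)',\cdot\,\ra(F^\eps)'.
\]
We have $\|F^\eps\|^2-\la(F^\eps)',R_0(F^\eps)'\ra=\|R_0^{1/2}F^\eps\|^2$. The rank-one resolvent formula therefore shows that $H_\eps$ has the form \eqref{SetA} with
\[
\theta=\theta_\eps=R_0^{1/2}F^\eps/\|R_0^{1/2}F^\eps\|.
\]
It remains to find $F$ such that $\theta_\eps$ accumulates at every unit vector.

Choose $\phi_n\in C_0^\infty(\Real)$ such that $\|D\phi_n\|=1$ and every unit vector is a limit point of the sequence $D\phi_n$. Set
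\[
a_n=n\Big(1+\sum_{j<n}a_j\|\phi_j\|\Big),\qquad\Phi_j(t)=a_j\eps_j^{1/2}\phi_j(\eps_jt),\qquad F=\sum_{j\ge1}\Phi_j'.
\]
Here $\eps_0=1$, and the numbers $\eps_j\le\eps_{j-1}/2$ are chosen in turn so small that
\[
\|\Phi_j'\|\le2^{-j}\eps_{j-1},\qquad\|\Phi_j''\|+\int W|\Phi_j''|\,dt\le2^{-j}.
\]
This is possible because $W=o(|t|^{3/2})$ and
\[
\int W|\Phi_j''|\,dt=a_j\eps_j^{3/2}\int W(x/\eps_j)\,|\phi_j''(x)|\,dx.
\]
Thus $F\in W_2^1(\Real)$ and $\int W|F'|\,dt<\infty$. For $\eps=\eps_n$ we have
\[
\eps^{-3/2}R_0^{1/2}F^\eps=\sum_jD\big(\eps^{-1/2}\Phi_j^\eps\big).
\]
The $n$th term equals $a_nD\phi_n$. The norm of the $j$th term is at most $a_j\|\phi_j\|$ for $j<n$, and at most $\eps_n^{-1}\|\Phi_j'\|\le2^{-j}$ for $j>n$. So the terms with $j\ne n$ have total norm at most $a_n/n$. Hence $F\ne0$ and $\theta_{\eps_n}-D\phi_n\to0$, as required.

For the second claim, repeat the construction with $\phi_n$ alternating between two linearly independent even functions. Then $b$ is even. Take an odd function $a\in C_0^\infty(\Real)$, $a\neq0$, and put $f=(a+b)/\sqrt2$, $g=(a-b)/\sqrt2$. The kernel $K$ has the density $a(t)\bar a(s)-b(t)\bar b(s)$. On the reducing subspace of even functions, \eqref{RankTwo} coincides with the rank-one family. There its resolvents have two different limit points in norm. \qed

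\subsection{Theorem~\ref{Thm3}, part (ii)}
Let $\psi\in C_0^\infty(\Real)$ be real and odd with $\|\psi'\|=1$, and put $a=\psi''$. Let $b$ be real, even and bounded, with $\int b\,dt=0$ and $b(t)=|t|^{-3/2}$ for large $|t|$. Let $K$ and $L$ have the densities $-a(t)a(s)$ and $a(t)b(s)+b(t)a(s)$. The moment conditions hold. The space $\cN$ is spanned by $1$ and $\psi$, and $L$ vanishes on $\cN\times\cN$. Hence $\cT=\Comp\psi$ and $\cH=H_0$.

Let $G=(H_0+\eps^2)^{-1}$, and let $Z\colon\Comp^2\to L_2(\Real)$ have the columns $a$ and $\eps b$. Then $K+\eps L=Z\left(\begin{smallmatrix}-1&1\\1&0\end{smallmatrix}\right)Z^*$. By scaling and the finite rank resolvent formula,
\[
\|(H_\eps+1)^{-1}-R_0\|=\eps^2\|GZ\,\Gamma^{-1}Z^*G\|,\qquad
\Gamma=\begin{pmatrix}\la a,Ga\ra&1\\1&1+\eps^2\la b,Gb\ra\end{pmatrix},
\]
provided $\Gamma$ is invertible. Here we used that $\la a,Gb\ra=0$ by parity.

We have $\la a,Ga\ra=1+O(\eps^2)$ and $\|Ga\|\le\|\psi\|$. The Fourier transform of $b$ equals
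\[
\int(\cos\xi t-1)\,b(t)\,dt=-c|\xi|^{1/2}+O(\xi^2),\qquad c>0.
\]
Therefore $\la b,Gb\ra\asymp|\log\eps|$ and $\|\eps Gb\|\le c$. It follows that $GZ$ and $\Gamma$ are bounded and $\det\Gamma\asymp\eps^2|\log\eps|$. So the difference of the resolvents is $O(1/|\log\eps|)$. \qed

\subsection{Theorem~\ref{Thm3}, part (iii)}
Here $\cN$ consists of constants. Thus $C_\eps=0$ and $\cH$ is the $\delta$-interaction of strength $\int q\,dt$. Fix $y\in\dom\cH$ with $y(x)=e^{-x}$ for $x>0$, and put $h=(\cH+1)y$. Since $H_\eps\ge0$,
\begin{multline*}
\la h,(H_\eps+1)^{-1}h\ra\ge2\Re\la h,y\ra-\fh[y,y]-\|y\|^2\\
=\la h,(\cH+1)^{-1}h\ra+\int q(t)\,(1-e^{-2\eps t})\,dt.
\end{multline*}
The last integral is at least $c\,\eta$. The lower bound passes from the point $-1$ to $\zeta$ by the identity
\[
R_\eps(-1)-R(-1)=(H_\eps-\zeta)R_\eps(-1)\,\big(R_\eps(\zeta)-R(\zeta)\big)\,(\cH-\zeta)R(-1),
\]
whose outer factors are uniformly bounded. \qed

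\subsection{Theorem~\ref{Thm4}}
Every self-adjoint boundary condition at the origin is given by a subspace $\cS\subset\Comp^2$ and a Hermitian form $\beta$ on $\cS$ as follows \cite{Kuch}:
\[
(y_-,y_+)\in\cS,\qquad\bar a_+y'_+-\bar a_-y'_-=\beta[a,(y_-,y_+)]\quad\text{for all }a=(a_-,a_+)\in\cS.
\]
We shall choose $f$ and $g$ so that $u\mapsto(u_-,u_+)$ is a bijection of $\cN$ onto $\cS$, and then $q$ so that $L$ corresponds to $\beta$. Then $\cT=\{0\}$, condition \eqref{BC} is the prescribed one, and Theorem~\ref{Thm1} applies. The equation for half-bound states is $u''=\la g,u\ra f+\la f,u\ra g$.

For $\cS=\{0\}$ take $\int f\ne0$, $\int g=0$ and $g\ne0$. Integrating the equation gives $\la g,u\ra=0$. Multiplying it by $\bar u$ and integrating then gives $u'=0$. So $\la f,u\ra=0$, and $u=0$.

For $\cS\neq\{0\}$ take a non-constant $u$ with $u'\in C_0^\infty(\Real)$. Take $f\in C_0^\infty(\Real)$, not proportional to $u''$, with $\la f,u\ra=1$, and set
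\begin{equation}\label{Gdef}
g=u''+\tfrac12\|u'\|^2f.
\end{equation}
Then $f$ and $g$ are linearly independent, and $\la g,u\ra=-\frac12\|u'\|^2$. Hence $u\in\cN$. Every half-bound state lies in the span of $1$, $u$ and $F$, where $F''=f$ and $F=0$ near $-\infty$.

If $\dim\cS=1$, let $(u_-,u_+)$ span $\cS$ and take $\int f\ne0$. Then $F$ is unbounded and $1\notin\cN$, so $\cN=\Comp u$. The number $\int q|u|^2dt$ can be given any real value.

If $\cS=\Comp^2$, take $\int f=0$. Choose $u$ with $u_-=0$ and $u_+=1$ such that $1$, $\Re u$, $\Im u$, $|u|^2$ are linearly independent. Now $1\in\cN$, while $F\notin\cN$ because $\la f,F\ra=-\|F'\|^2\ne0$. So $\cN$ is spanned by $1$ and $u$. The integrals of $q$ against the four functions above can be prescribed freely, and this gives every Hermitian form on $\cN$. \qed

\begin{rem}\label{RemEx}
Take $u\in C_0^\infty(\Real)$ and $\int f=0$ in \eqref{Gdef}, and let $q=V=0$. This is the second alternative of case A3 in \cite{G18}, and $\cT=\Comp u$. The failure of norm convergence can be seen directly. We have $H_\eps u^\eps=0$, so $R_\eps(\zeta)J_\eps u=-\zeta^{-1}J_\eps u$ for all $\eps$. On the other hand, $\|(H_0-\zeta)^{-1}J_\eps u\|\to0$.
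\end{rem}

\end{document}
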